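\documentclass[pra,aps,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\newcommand{\vek}[1]{\bm{\mathrm{#1}}}
\newcommand{\rv}{\vek{r}}
\newcommand{\pv}{\vek{p}}
\newcommand{\qv}{\vek{q}}
\newcommand{\jv}{\vek{j}}
\newcommand{\nablav}{\vek{\nabla}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}

\begin{document}
\title{Transport coefficients and shock precursor of a Fermi gas in a harmonic waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive from the Boltzmann equation the viscosity and the heat conductivity that govern the one-dimensional flow of a radially trapped normal Fermi gas. In the shock-wave study by Chiacchiera {\it et al.} \cite{CDU}, they had to be fitted because the radial integrals of the three-dimensional coefficients diverge. We prove that they are finite and describe the long-wavelength linear response, show that the method of moments converges to them, and give lower bounds in closed form at any degeneracy. We also establish the limits of this description. The second-order transport coefficients are infinite, and a localized steady shock between temperatures $T_-<T_+$ must have a precursor that decays no faster than $|z|^{-2T_-/T_+}$, up to subpower corrections. No localized steady shock exists if $T_+>2T_-$.
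\end{abstract}

\maketitle

\section{Introduction}
A gas held in a narrow guide flows like a one-dimensional (1d) fluid when its properties vary slowly along the axis. The Euler equations of this fluid follow from radial equilibrium \cite{Lahaye,Bertaina}. The dissipative terms, which set the width of a shock front, are harder to obtain. In kinetic theory the three-dimensional (3d) viscosity of a dilute gas does not depend on density, so its integral over the cross section of a harmonic guide is infinite.

Joseph et al. \cite{Joseph} produced shock waves by colliding two elongated clouds of $^6$Li and described them with a fitted 1d viscosity. Chiacchiera, Davesne and Urban \cite{CDU} simulated such a collision in the normal phase with the Boltzmann equation. They reproduced the simulation with 1d hydrodynamics, taking a viscosity $\eta=9n$ and a heat conductivity $\kappa=34n/m$, where $n$ is the number of atoms of mass $m$ per unit length. The proportionality to $n$ and the ratio $\kappa/\eta$ were assumed, and the overall size was fitted. They left the derivation of $\eta$ and $\kappa$ from transport theory as an open problem.

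The dilute corona responsible for the divergence has been treated by cutting off the integrals \cite{Kavoulakis,Bruun}, by relaxation equations for the stress \cite{Schaefer,Bluhm}, and by moment expansions of the Boltzmann equation truncated at second or fourth order \cite{Lepers,Fourth}. The first dissipative correction to 1d sound was estimated from 3d hydrodynamics in Ref.~\cite{Hou}. On the mathematical side, relaxation in a confining potential has been studied for collision operators that do not weaken with distance \cite{Duan,Carrapatoso}, and recently for the density-dependent operator in radial anharmonic traps \cite{He}. To our knowledge, these works do not give the 1d coefficients of a guide, nor its shock structure.

Here we solve the problem posed in Ref.~\cite{CDU}, with the collision term used there and without any cutoff. The main point is that an atom experiences the collision rate averaged over its orbit. The least collisional orbits are circular, and only half of their energy is potential. This makes the Navier-Stokes coefficients finite, but not those of the next order. The same orbits carry hot atoms far ahead of a shock, in a way that no choice of $\eta$ and $\kappa$ can reproduce.

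Section~\ref{sec:boltz} introduces the Boltzmann equation. The 1d coefficients are defined in \Sec{sec:hydro}, shown to be finite in \Sec{sec:finite}, and compared with the fit in \Sec{sec:bounds}. Sections~\ref{sec:circular} and \ref{sec:shock} deal with second-order transport and with the shock precursor, and \Sec{sec:concl} concludes.

We set $\hbar=k_B=1$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Boltzmann equation and its linearization}
\label{sec:boltz}
Two equally populated spin states interact with scattering length $a\neq0$; the unitary limit is included. As in Ref.~\cite{CDU}, there is no mean field. With $\rv=(x,y)$, we write $V=m\omega_\perp^2r^2/2$, $K=p^2/2m$ and $h=K+V$. The distribution function obeys
\begin{equation}
\partial_tf+\frac{p_z}{m}\partial_zf+F\partial_{p_z}f+Sf=G-\Lambda f\,,
\label{boltz}
\end{equation}
where $F(z)$ is the axial force and $S=\pv_\perp\cdot\nablav_{\rv}/m-m\omega_\perp^2\rv\cdot\nablav_{\pv_\perp}$ generates the transverse motion. The gain term and the loss rate are
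\begin{gather}
G=(1-f)\int d\Gamma\,f'f_1'(1-f_1)\,,\\
\Lambda=\int d\Gamma\,f_1(1-f')(1-f_1')\,,\\
d\Gamma=\frac{d^3p_1}{(2\pi)^3}\,d\Omega\,\frac{2q/m}{a^{-2}+q^2}\,.
\end{gather}
Here $\pv,\pv_1=\bar\pv\pm\qv$ and $\pv',\pv_1'=\bar\pv\pm q\vek{\Omega}$, with $\vek{\Omega}$ a unit vector.

In equilibrium, $f_0=1/(e^{(h-\mu)/T}+1)$. The 1d density and pressure are $n=n_0g_{5/2}$ and $P=n_0Tg_{7/2}$, where
\begin{equation}
n_0=\sqrt{\frac{2m}{\pi}}\frac{T^{5/2}}{\omega_\perp^2}\,,\quad
g_\alpha=-\text{Li}_\alpha(-e^{\mu/T})\,.
\end{equation}
The internal energy per atom is $\varepsilon=5P/2n$.

To linearize, we put $f=f_0+w\varphi$ with $w=f_0(1-f_0)$, and define
\begin{equation}
\langle\varphi,\psi\rangle=2\int\frac{d^2r\,d^3p}{(2\pi)^3}\,w\,\varphi^*\psi\,.
\end{equation}
The corresponding norm is $\|\varphi\|$, and $\|\varphi\|_b^2=\langle\varphi,b\varphi\rangle$ for a weight $b$. We only need functions $\varphi$ that are invariant under rotations and reflections of the transverse plane, a property preserved by the dynamics. The operator $S$ is antisymmetric. The collision term becomes $-wL\varphi$, with $L$ symmetric and
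\begin{equation}
D(\varphi)\equiv\langle\varphi,L\varphi\rangle
=\frac12\int\frac{d^2r\,d^3p}{(2\pi)^3}\int d\Gamma\,W|\Delta\varphi|^2 ,
\label{D}
\end{equation}
where $\Delta\varphi=\varphi+\varphi_1-\varphi'-\varphi_1'$ and $W=f_0f_{0,1}(1-f_0')(1-f_{0,1}')$. Both $S$ and $L$ annihilate $1$, $p_z$ and $h$. We call $\PP$ the orthogonal projector on these three functions, and $\QQ=1-\PP$.

In the estimates we use scaled variables with $m=T=\omega_\perp=1$, which only multiplies the collision term by a constant. The collision rate is then of the order of
\begin{equation}
\nu=\frac{e^{-V}}{1+|\pv|}\,.
\end{equation}
More precisely, let $\Pi\varphi$ be the best approximation of $\varphi$, in the norm $\|\cdot\|_\nu$, by a combination of $1$, $\pv$ and $K$ with $\rv$-dependent coefficients. Then
\begin{equation}
c\|\varphi-\Pi\varphi\|_\nu^2\le D(\varphi)\le C\|\varphi\|_\nu^2\,.
\label{coercive}
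\end{equation}
The upper bound follows from $|\Delta\varphi|^2\le4(|\varphi|^2+\dots+|\varphi_1'|^2)$ and $\int d^3p_1e^{-K_1}/q\le C/(1+|\pv|)$.

For the lower bound we use Theorem 1.1 of Ref.~\cite{Mouhot}. For a classical gas with the isotropic kernel $1/q$, it states that the collision form at a given point is at least $c\int d^3p\,e^{-K}|\varphi-\chi|^2/(1+|\pv|)$, for a suitable combination $\chi$ of $1$, $\pv$ and $K$. The ratios $w/e^{-h}$ and $W/e^{-h-h_1}$ lie between positive constants, so integration over $\rv$ proves the claim at unitarity. For finite $a$, the kernel exceeds a multiple of $1/q$ for $q\ge q_0$. Collisions with $q<q_0$ contribute at most $Cq_0^2\|\varphi-\Pi\varphi\|_\nu^2$ to the unitary form, and it suffices to take $q_0$ small.

Since $\nu\le1$, \Eq{coercive} and the Cauchy-Schwarz inequality also give
\begin{equation}
\|L\varphi\|\le\|L\varphi\|_{1/\nu}\le CD(\varphi)^{1/2}\le C\|\varphi\|_\nu\,.
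\label{Lbound}
\end{equation}

A nonzero polynomial $J$ has $\|J\|_{1/\nu}=\infty$, which is the divergence of the corona. However, along a transverse orbit,
\begin{equation}
V(t)=V\cos^2t+K_\perp\sin^2t+rp_r\sin t\cos t\,,
\label{orbit}
\end{equation}
and the time average of $V$ is at most $h/2$. By Jensen's inequality, the average $\bar\nu$ of $\nu$ over a period satisfies
\begin{equation}
\bar\nu\ge\frac{e^{-h/2}}{1+\sqrt{2h}}\,,\quad\text{hence}\quad\|J\|_{1/\bar\nu}<\infty
\label{nubar}
\end{equation}
for every polynomial. We will work with the norm $\|\varphi\|_*=\|\varphi\|_\nu+\|\varphi\|_{\bar\nu}$. By \Eq{nubar}, $\langle J,\varphi\rangle$ and $\PP\varphi$ are continuous in this norm.

\section{1d hydrodynamic equations}
\label{sec:hydro}
In the normalization of Ref.~\cite{CDU}, the equations to be derived are
\begin{gather}
\partial_tn+(nv)'=0\,,\label{h1}\\
\partial_t(mnv)+\big(mnv^2+P-\tfrac43\eta v'\big)'=nF\,,\label{h2}\\
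\partial_t(nE)+\big(nvE+vP-\tfrac43\eta vv'-\kappa T'\big)'=nvF\,,\label{h3}
\end{gather}
with $E=\varepsilon+mv^2/2$. Primes denote $z$ derivatives here.

We first identify $\eta$ and $\kappa$ by a Chapman-Enskog expansion in the axial gradients alone, keeping $S$ at the same order as the collisions. The zeroth order is $f_0$ with local values of $\mu$ and $T$ and a drift $v$. In the local rest frame, the time derivative and the force produce only combinations of $1$, $p_z$ and $h$, which $\QQ$ removes. What remains is $(S+L)\varphi=-(J_\eta v'+J_\kappa T'/T)/T$, with
\begin{gather}
J_\eta=\QQ\frac{p_z^2}{m}=\frac{p_z^2}{m}-\frac25h\,,\\
J_\kappa=\QQ\frac{p_zh}{m}=\frac{p_z}{m}\Big(h-\frac75\varepsilon\Big)\,.
\end{gather}
The dissipative momentum and heat currents are $\langle J_\eta,\varphi\rangle$ and $\langle J_\kappa,\varphi\rangle$. One is thus led to Eqs.~(\ref{h1})--(\ref{h3}) with
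\begin{gather}
\eta=\frac{3}{4T}\langle J_\eta,u_\eta\rangle\,,\quad
\kappa=\frac{1}{T^2}\langle J_\kappa,u_\kappa\rangle\,,\label{coeff}\\
(S+L)u_i=J_i\,,\quad\PP u_i=0\,.\label{cell}
\end{gather}

This expansion is formal, but near equilibrium it can be replaced by an exact statement. Take $F=0$ and a perturbation $\propto e^{ikz}$ that starts in local equilibrium, $\QQ\varphi=0$. After a Laplace transformation with variable $s$, we eliminate $\QQ\varphi$ by the projection method \cite{Mori}. The dissipative currents are then exactly
\begin{gather}
\langle J_i,\varphi\rangle=-\frac{ik}{T}\Big(M_{i\eta}\,v+M_{i\kappa}\frac{\delta T}{T}\Big)\,,\\
M_{ij}(s,k)=\Big\langle J_i,\Big(s+\frac{ik}{m}\QQ p_z\QQ+S+L\Big)^{-1}J_j\Big\rangle .
\label{memory}
\end{gather}
The inverse exists for $\text{Re}\,s>0$, because $L$ is bounded and nonnegative and the other two operators add up to a skew-adjoint one.

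Our first result holds for all $T>0$, $\mu$, $\omega_\perp>0$ and $a\ne0$, and has three parts.

(i) Equation (\ref{cell}) has exactly one solution with $\|u_i\|_*<\infty$. The coefficients (\ref{coeff}) are finite and positive.

(ii) Whenever $(s,k)\to(0,0)$ with $\text{Re}\,s>0$,
\begin{equation}
M_{ij}(s,k)\to\delta_{ij}\langle J_i,u_i\rangle\,.
\label{limit}
\end{equation}
The long-wavelength linear response of the Boltzmann equation is therefore that of Eqs.~(\ref{h1})--(\ref{h3}).

(iii) Let $\PP_\ell$ project on the polynomials of degree at most $\ell\ge3$ that are orthogonal to $1$, $p_z$ and $h$. The finite linear system of the method of moments,
\begin{equation}
\PP_\ell(S+L)u^{(\ell)}=J_i\,,\quad\PP_\ell u^{(\ell)}=u^{(\ell)}\,,
\label{moments}
\end{equation}
has a unique solution, and $\langle J_i,u^{(\ell)}\rangle\to\langle J_i,u_i\rangle$ as $\ell\to\infty$.

No assumption is made on the ratio between the mean free path and the radius of the cloud.

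\section{Finiteness of the transport coefficients}
\label{sec:finite}
All three parts follow from one inequality. Suppose that
\begin{equation}
(s+ikp_z+S)\varphi=R\,,\quad\PP\varphi=0\,,
\label{transport}
\end{equation}
with $\|\varphi\|$ and $\|R\|$ finite. If $\epsilon=|s|+|k|$ is small enough, we will show that
\begin{equation}
\|\varphi\|_*\le C\big[D(\varphi)^{1/2}+\|R\|\big]\,,
\label{key}
\end{equation}
with $C$ independent of $s$ and $k$. Collisions control only $\varphi-\Pi\varphi$, and the rest must come from the transverse motion. This is the general strategy of hypocoercivity \cite{Duan,Carrapatoso}. Control of a degenerate collision rate through trajectories also appears in Ref.~\cite{HanKwan}.

The first step compares the weights $\nu$ and $\bar\nu$. We integrate \Eq{transport} along an orbit $X_t$. The term $ikp_z$ only gives a phase, so that for $0\le t\le2\pi$
\begin{equation}
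|\varphi(X_0)|^2\le C|\varphi(X_t)|^2+C\int_0^{2\pi}\!dt'\,|R(X_{t'})|^2 .
\end{equation}
We multiply by $\nu(X_t)\le1$, average over $t$, and integrate over $X_0$ with the invariant weight $w$. This gives
\begin{equation}
\|\varphi\|_{\bar\nu}\le C(\|\varphi\|_\nu+\|R\|)\,.
\label{step1}
\end{equation}

The second step is a construction. Let $\PP B=0$ and $\|B\|_{1/\nu}<\infty$. We look for a function $\psi$ such that $B-S\psi$ is orthogonal to $1$, $\pv$ and $K$ at each $\rv$, and
\begin{equation}
\|(1+|\pv|)\psi\|_{1/\nu}+\|S\psi\|_{1/\nu}\le C\|B\|_{1/\nu}\,.
\label{psi}
\end{equation}
Denote by $\rho_0$, $\rho_z$, $\rho_K$ and $\rho_r\hat\rv$ the integrals of $wB$ over $\pv$ with weights $1$, $p_z$, $K$ and $\pv_\perp$. For functions of $\rv$, let $[\rho]^2=\int d^2r\,e^{2V}|\rho|^2$. By the Cauchy-Schwarz inequality, each of the four moments has $[\rho]\le C\|B\|_{1/\nu}$. The condition $\PP B=0$ means that $\rho_0$, $\rho_z$ and $\rho_K+V\rho_0$ have zero integral.

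A radial function $\rho$ with zero integral is the divergence of $\jv=\hat\rv\,U/r$, where $U=\int_0^V\rho\,dV'$. The function $y=e^VU$ vanishes at $V=0$ and at infinity, so
\begin{equation}
\frac{[\rho]^2}{2\pi}=\int dV\,|\partial_Vy-y|^2=\int dV\,(|\partial_Vy|^2+|y|^2)\,.
\end{equation}
Hardy's inequality, $\int|y|^2/4V^2\le\int|\partial_Vy|^2$, then gives $[rj]^2+[j/r]^2\le[\rho]^2$. As $\partial_rj=\rho-j/r$, the norms of $\jv$, $r\jv$ and the first derivatives of $\jv$ are all at most $C[\rho]$. In this way we solve
\begin{equation}
\nablav\!\cdot\jv_0=\rho_0\,,\quad\nablav\!\cdot\jv_z=\rho_z\,,\quad
\nablav\!\cdot\jv_K=\rho_K-\rv\cdot\jv_0\,.
\end{equation}
The last source has zero integral because $\int\rv\cdot\jv_0=-\int V\rho_0$.

We also set $\Theta=-\int_r^\infty\rho_r\,dr'$. Writing $e^V\rho_r=(\partial_r-r)(e^V\Theta)$ and expanding the square gives $2[\Theta]^2+[r\Theta]^2\le[\rho_r]^2$. Now define
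\begin{multline}
w\psi=\frac{e^{-K}}{(2\pi)^{3/2}}\Big\{\big(K-\tfrac32\big)\Theta+\pv_\perp\cdot\Big[\jv_0+p_z\jv_z\\
+\big(K-\tfrac52\big)\big(\tfrac25\jv_K-\jv_0\big)\Big]\Big\}\,.
\end{multline}
Since $Sw=0$, Gaussian integration shows that the four moments of $wS\psi$ are $\nablav\!\cdot\jv_0$, $\nablav\!\cdot\jv_z$, $\nablav\!\cdot\jv_K+\rv\cdot\jv_0$ and $\nablav\Theta$. These equal the moments of $wB$. The operator $S$ introduces only one derivative or one factor of $r$, so the bounds above imply \Eq{psi}.

In the third step, let $\varphi_0$ be the best approximation of $\varphi$ in $\|\cdot\|_\nu$ by a combination of $1$, $p_z$ and $h$ with constant coefficients. Then $B=\nu(\varphi-\varphi_0)$ satisfies $\PP B=0$ and $\|B\|_{1/\nu}=\|\varphi-\varphi_0\|_\nu$. Moreover,
\begin{align}
\|\varphi-\varphi_0\|_\nu^2&=\langle B,\varphi\rangle\nonumber\\
&=\langle B-S\psi,\varphi-\Pi\varphi\rangle-\langle\psi,S\varphi\rangle\,.
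\label{step3}
\end{align}
Using Eqs.~(\ref{coercive}), (\ref{transport}) and (\ref{psi}), we find
\begin{equation}
\|\varphi-\varphi_0\|_\nu\le C\big[D(\varphi)^{1/2}+\|R\|+\epsilon\|\varphi\|_\nu\big]\,.
\end{equation}
Equation (\ref{step1}), applied to $\varphi-\varphi_0$ with source $R-(s+ikp_z)\varphi_0$, extends this bound to $\|\varphi-\varphi_0\|_*$. Finally, $\varphi_0=-\PP(\varphi-\varphi_0)$ gives $\|\varphi_0\|_*\le C\|\varphi-\varphi_0\|_*$. For small $\epsilon$ the last term can be absorbed on the left, which proves \Eq{key}.

Let now $\varphi$ be the inverse operator in \Eq{memory} applied to $J=J_j$. It satisfies \Eq{transport} with $R=J-L\varphi+ik\PP p_z\varphi$. By Eqs.~(\ref{Lbound}) and (\ref{nubar}),
\begin{gather}
\|R\|\le C\big[1+D(\varphi)^{1/2}+|k|\,\|\varphi\|_*\big]\,,\\
D(\varphi)\le\text{Re}\,\langle\varphi,J\rangle\le C\|\varphi\|_*\,.
\end{gather}
Equation (\ref{key}) then bounds $\|\varphi\|_*$ uniformly for small $\epsilon$. Every sequence $(s,k)\to0$ thus has a subsequence along which $\varphi$ converges weakly in this norm. The limit $u$ solves \Eq{cell}, and $\langle J_i,\varphi\rangle\to\langle J_i,u\rangle$.

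For uniqueness, consider any solution with $\|u\|_*<\infty$. Truncation to $h<h_0$ commutes with $S$ and makes $\|u\|$ finite. We multiply \Eq{cell} by the truncated $u$, so that $S$ drops out, and let $h_0\to\infty$ using \Eq{Lbound}. The result is
\begin{equation}
D(u)=\langle J,u\rangle\,.
\label{balance}
\end{equation}
The difference of two solutions therefore has $D(u)=0$, hence $Lu=Su=0$. The same truncation justifies \Eq{step3} for it, so $u=u_0$, and $\PP u=0$ gives $u=0$.

Uniqueness implies convergence without passing to subsequences. It also shows that $u_\eta$ is even and $u_\kappa$ is odd in $p_z$, so the off-diagonal limits vanish. This proves (i) and (ii), except for positivity, which follows from \Eq{var} below.

For (iii), notice that $S$ does not raise the degree of a polynomial. Equation (\ref{moments}) is thus \Eq{transport} with $s=k=0$ and $R=J-\PP_\ell Lu^{(\ell)}$, and $D(u^{(\ell)})=\langle J,u^{(\ell)}\rangle$. The preceding estimates apply unchanged. With $J=0$ they show that the system is invertible, and otherwise that $\|u^{(\ell)}\|_*\le C$. Polynomials are dense for the Gaussian-bounded weight $w$, so $\PP_\ell\to\QQ$ strongly. Every weak limit of $u^{(\ell)}$ therefore solves \Eq{cell}, and uniqueness completes the proof.

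\section{Comparison with the fitted coefficients}
\label{sec:bounds}
Both currents satisfy $SJ=0$. Multiplying \Eq{cell} by $J$, with the same truncation, gives $\langle J,J\rangle=\langle J,Lu\rangle$. The Cauchy-Schwarz inequality and \Eq{balance} then yield a bound of the usual variational type,
\begin{equation}
\langle J,u\rangle\ge\frac{\langle J,J\rangle^2}{D(J)}\,.
\label{var}
\end{equation}
With $m=T=1$, the numerators follow from
\begin{gather}
\langle J_\eta,J_\eta\rangle=\tfrac85n_0g_{7/2}\,,\\
\langle J_\kappa,J_\kappa\rangle=\tfrac74n_0\big(9g_{9/2}-7g_{7/2}^2/g_{5/2}\big)\,.
\end{gather}

To bound the denominators, let $x=h-\mu$ for each of the four states of a collision, and let $\bar x$ be their mean. Then $W=e^{-2\bar x}/\prod(1+e^{-x})$. Since $\ln(1+e^{-x})$ is convex,
\begin{equation}
W\le w(\bar x)^2=\tfrac16\big[w(\bar x)-\partial_x^2w(\bar x)\big]\,.
\label{pauli}
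\end{equation}
The right-hand side depends only on $\bar x+\mu=(\omega_\perp^2r^2+\bar p^2+q^2)/2$.

With $\qv'=q\vek{\Omega}$, we have $\Delta J_\eta=2(q_z^2-q_z'^2)$ and $\Delta J_\kappa=2(q_z\qv-q_z'\qv')\cdot\bar\pv$. Averaged over the directions of $\qv$, $\qv'$ and $\bar\pv$, their squares are $32q^4/45$ and $16q^4\bar p^2/27$. The kernel integrated over $\Omega$ is at most $8\pi/q$, and $d^3p\,d^3p_1=8\,d^3\bar p\,d^3q$.

We are left with homogeneous functions of degree $d=3$ and $d=5$ in the eight variables $(\omega_\perp\rv,\bar\pv,\qv)$. By \Eq{pauli}, the integral of such a function with weight $w^2$ equals its integral with weight $e^{-\bar x-\mu}$, multiplied by $(g_{\alpha-1}-g_{\alpha-3})/6$ with $\alpha=4+d/2$. The Gaussian averages of $q^3$ and $\bar p^2$ are $8\sqrt{2/\pi}$ and $3$. Hence
\begin{gather}
D(J_\eta)\le\frac{2048}{45\pi}\,n_0\,\frac{g_{9/2}-g_{5/2}}{6}\,,\\
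D(J_\kappa)\le\frac{1024}{9\pi}\,n_0\,\frac{g_{11/2}-g_{7/2}}{6}\,.
\end{gather}
For all scattering lengths, trap frequencies and degeneracies, we obtain
\begin{gather}
\frac{\eta}{n}\ge\frac{81\pi}{320}\,\frac{g_{7/2}^2}{g_{5/2}(g_{9/2}-g_{5/2})}\,,\label{etab}\\
\frac{m\kappa}{n}\ge\frac{1323\pi}{8192}\,
\frac{(9g_{9/2}-7g_{7/2}^2/g_{5/2})^2}{g_{5/2}(g_{11/2}-g_{7/2})}\,.\label{kappab}
\end{gather}

\begin{table}
\caption{\label{tab}Lower bounds (\ref{etab}) and (\ref{kappab}), rounded down, and the constants fitted in Ref.~\cite{CDU}.}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$\mu/T$ & $-1$ & $0$ & $1$ & $2$ & fit\\
\hline
$\eta/n$ & 18.7 & 8.3 & 4.3 & 2.7 & 9\\
$m\kappa/n$ & 85 & 32 & 13 & 5.7 & 34
\end{tabular}
\end{ruledtabular}
\end{table}

Some values are listed in Table~\ref{tab}. The fitted constants respect the bounds at the listed values $\mu\ge0$ and are close to them at $\mu=0$. At $\mu=-T$, they are too small by more than a factor of two. The bounds become weak deep in the degenerate regime, where \Eq{pauli} underestimates Pauli blocking.

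For $n\to0$, the bounds on $\eta$ and $\kappa$ tend to $27\sqrt2\pi n_0/20$ and $441\sqrt2\pi n_0/64m$. Thus $\eta/n$ and $\kappa/n$ diverge, and the ansatz $\eta,\kappa\propto n$ cannot hold toward the ends of a cloud.

As a check, the first of these limits equals $(36/25)\eta_{\rm 3d}\,4\pi T/m\omega_\perp^2$, where $\eta_{\rm 3d}=15(mT)^{3/2}/32\sqrt\pi$ is the known variational viscosity at unitarity \cite{Bruun}. The last factor is the effective area $n^2/\int d^2r\,n_{\rm 3d}^2$. The factor $36/25$ reflects the radial motion: an axial expansion cools the gas, the radius shrinks at the relative rate $v'/5$, and the shear is $6v'/5$.

\section{Slow relaxation on circular orbits}
\label{sec:circular}
Second-order hydrodynamics assumes an expansion $M_{ii}(s,0)=M_{ii}(0,0)(1-\tau_is+\dots)$ with finite relaxation times $\tau_i$. In the guide no such expansion exists. For both currents and small real $s>0$, we will show that
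\begin{equation}
-\partial_sM_{ii}(s,0)\ge c\ln^2(1/s)\,.
\label{burnett}
\end{equation}

For a large number $N$, let $\OO_N$ be the set of states $(\rv,\pv)$ with $-2\le p_z\le-1$ whose orbit satisfies $|V(t)-N|\le1$ at all times. By \Eq{orbit}, it contains the states in this range of $p_z$ with $|V-N|\le\frac14$, $|K_\perp-N|\le\frac14$ and $|rp_r|\le\frac12$. It is contained in the set defined by the corresponding bounds $1$, $1$ and $2$. Its volume therefore lies between $c/N$ and $C/N$, and at each $\rv$ its momenta fill a volume of at most $C/N$. On $\OO_N$ we have $h=2N+O(1)$.

Let $u_s=(s+S+L)^{-1}J$, and let $\tilde u_s$ be its image under $\pv_\perp\to-\pv_\perp$. This reflection changes the sign of $S$ and leaves $L$ and $J$ unchanged, so
\begin{equation}
-\partial_sM_{ii}=\langle\tilde u_s,u_s\rangle=\|u_s\|^2-\tfrac12\|u_s-\tilde u_s\|^2 .
\label{deriv}
\end{equation}
The reflected state is the mirror image, in an axis of the ellipse, of another point of the same orbit. Hence $\|u_s-\tilde u_s\|\le2\pi\|Su_s\|$. This is bounded, because $s\|u_s\|\le\|J\|$ and $\|Lu_s\|\le C$ by \Sec{sec:finite}.

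The indicator $\chi$ of $\OO_N$ satisfies $S\chi=0$, so that $\langle\chi,J\rangle=\langle(s+L)\chi,u_s\rangle$. On $\OO_N$, $J$ has a fixed sign and $|J|\ge cN$. Thus $|\langle\chi,J\rangle|\ge ce^{-2N}$, while $\|\chi\|\le Ce^{-N}/\sqrt N$. The operator $L$ acts at fixed $\rv$, with norm at most $Ce^{-V}$. For $N\le\ln(1/s)$, the function $(s+L)\chi$ is therefore confined to the annulus $|V-N|\le1$ and has norm at most $Ce^{-2N}/\sqrt N$. This annulus must then contribute at least $cN$ to $\|u_s\|^2$. Summing over large even $N\le\ln(1/s)$ in \Eq{deriv} proves \Eq{burnett}.

Consequently, a closure with finitely many relaxation times cannot be exact beyond Navier-Stokes order, even in linear response.

\section{Precursor of the shock front}
\label{sec:shock}
We now return to the nonlinear equation (\ref{boltz}) with $F=0$, and consider a steady shock in its rest frame. It connects a drifting equilibrium $f_-$ of temperature $T_-$ at $z<0$ to another one, $f_+$, of temperature $T_+>T_-$ at $z>0$. We assume that $0\le f\le1$ and that \Eq{boltz} holds in integrated form along almost every trajectory. No symmetry or smallness is required.

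The distance from the end states is measured by
\begin{equation}
\delta(z)=\int d^2r\,d^3p\,|f-f_\pm|\quad(z\gtrless0)\,.
\end{equation}
We call the shock localized if $\int dz\,\delta(z)<\infty$, i.e., if it differs from a sharp step by a finite number of atoms. Navier-Stokes profiles with smooth positive coefficients reach their end states exponentially \cite{Gilbarg}. Kinetic precursors are known in uniform gases, where they are due to fast molecules \cite{Lyubarskii,Roohi}. In the guide, we show that every localized shock obeys
\begin{equation}
\delta(z)\ge|z|^{-2T_-/T_+}\,e^{-C\sqrt{\ln|z|}}\quad(z\to-\infty)\,.
\label{precursor}
\end{equation}
In particular, no shock has exponential tails. If $T_+>2T_-$, the right-hand side is not integrable, so no localized shock exists.

The exponent has a simple origin. Atoms on circular orbits of potential energy $V$ have abundance $e^{-2V/T_+}$ in the hot gas and range $e^{V/T_-}$ in the cold gas. The difficulty is to show that these rare orbits are actually filled. We do this with two successive collisions, using the gain term to spread a lower bound as is done for homogeneous gases \cite{Pulvirenti}.

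Let $m=\omega_\perp=T_+=1$, $\theta=T_-<1$ and $Z=e^N$ with $N$ large. Free motion preserves the volume element $dY=dz\,d^2r\,d^3p$. We call a set of states $Y$ negligible if its volume is at most $e^{0.9N+O(\sqrt N)}$. This property survives multiplication of the volume by powers of $N$. Along any piece of trajectory ending at $Y$,
\begin{equation}
f(Y)\ge\exp\Big(-\int\Lambda\,dt\Big)\int G\,dt\,.
\label{duhamel}
\end{equation}

Since the collision kernel is at most $C/q$, the loss rate satisfies $\Lambda\le Ce^{-V/T_\pm}+\Lambda_1$, where $\Lambda_1=C\int d^3p_1|f_1-f_{\pm,1}|/q$. The integral of $1/q$ over a momentum region of volume $\mathcal V$ is at most $C\mathcal V^{2/3}$. For a localized shock, therefore,
\begin{equation}
\int_{\mathcal A}dY\,\Lambda_1\le C\mathcal V^{2/3}
\label{loss}
\end{equation}
for any set $\mathcal A$ whose momenta fill at most the volume $\mathcal V$ at each position.

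Localization also bounds the volume of the set at $z>0$ on which $|f-f_+|$ exceeds a number $b$ by $C/b$. Outside a negligible set, we thus have $1-f\ge c$ for $z>0$, as well as
\begin{equation}
f\ge e^{-h-O(\sqrt N)}
\label{filled}
\end{equation}
for $z>0$ and $h\le0.9N$. The term $O(\sqrt N)$ accounts for the drift of $f_+$.

To extend \Eq{filled}, consider a state $Y$ with $z>0$, $K\ge N/2$ and $h\le3N$. In its gain term we keep only the collisions with $|\pv_1|\le1$ and $|\vek{\Omega}\cdot\pv|\le1$. Their measure $d^3p_1d\Omega$ and their kernel are both at least $c/\sqrt N$. The two incoming atoms, which we call the parents, have momenta $\pv/2\pm|\pv|\vek{\Omega}/2+O(1)$. Each has kinetic energy $K/2+O(\sqrt N)$, and their energies add up to $h+V+O(1)$.

Suppose that, for $Y$ in some region, the parents satisfy \Eq{filled} except on a negligible set. Collisions preserve $d^3p\,d^3p_1d\Omega$, and all momenta are $O(\sqrt N)$. The collisions in which any of the four states is exceptional therefore have a measure of at most $CN^{3/2}$ times a negligible volume. By Markov's inequality, they make up less than half of the retained collisions, except for a negligible set of $Y$. Outside this set,
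\begin{equation}
G(Y)\ge e^{-h-V-O(\sqrt N)}\,.
\label{gain}
\end{equation}

We first apply this to the set $\mathcal B$ defined by
\begin{equation}
Z\le z\le2Z,\;\;|h-1.5N|\le0.01N,\;\;V_{\min}\le0.26N,
\end{equation}
where $V_{\min}$ is the smallest value of $V$ on the orbit. We follow each trajectory backward for a time $t_1=2\pi\lceil e^{V_{\min}}\rceil$, during which it stays at $z>0$. By \Eq{orbit}, it spends a fraction of at least $c/\sqrt N$ of this time at $V\le V_{\min}+1$. There its parents have energy $(h+V)/2+O(\sqrt N)<0.9N$, so \Eq{gain} applies.

The flow preserves both volume and $t_1$. Hence the fraction of the time spent in the exceptional set of \Eq{gain}, integrated over $\mathcal B$, is at most the volume of that set. Apart from a negligible set of end points, at least half of the time near $V_{\min}$ therefore contributes, and $\int G\,dt\ge e^{-h-O(\sqrt N)}$.

The equilibrium part of $\int\Lambda\,dt$ is at most $Ce^{-V_{\min}}t_1\le C$. By \Eq{loss} with $\mathcal V=CN^{3/2}$, the integral of $\int\Lambda_1dt$ over $\mathcal B$ is at most $CNe^{0.26N}$. So $\int\Lambda_1dt\le1$ outside a negligible set. Equation (\ref{duhamel}) now shows that \Eq{filled} holds on $\mathcal B$, again up to a negligible set.

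Next, take a state in $\OO_N$ with $Z\le z\le2Z$. Its momentum is azimuthal up to $O(1)$. Its parents therefore have energy $1.5N+O(\sqrt N)$ and azimuthal kinetic energy $K_\phi=N/4+O(\sqrt N)$. On an elliptic orbit, $V_{\min}V_{\max}=VK_\phi$, which implies $V_{\min}\le K_\phi$. The parents thus lie in $\mathcal B$, and \Eq{gain} gives $G\ge e^{-3N-O(\sqrt N)}$ outside a negligible set.

Finally, we follow the trajectories in $\OO_N$ from $z=2Z$ to $z=-Z^{1/\theta}$. Their measure $d^2r\,d^3p$ is the same in every plane of constant $z$, and $1\le|p_z|\le2$. Between $Z$ and $2Z$ they fill a volume of at least $ce^N/N$, of which a negligible set is a vanishing fraction. Hence $\int G\,dt\ge e^{-2N-O(\sqrt N)}$ on at least three quarters of them.

The equilibrium attenuation is at most $C(Ze^{-N}+Z^{1/\theta}e^{-N/\theta})=2C$. By \Eq{loss} with $\mathcal V=C/N$, the average of $\int\Lambda_1dt$ over the trajectories is at most $CN^{1/3}$. It is therefore $O(N^{1/3})$ on at least three quarters of them. On at least half of $\OO_N$, \Eq{duhamel} gives
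\begin{equation}
f\ge e^{-2N-O(\sqrt N)}\quad\text{at}\quad z=-e^{N/\theta}\,.
\end{equation}
This is much larger than $f_-\le Ce^{-2N/\theta}$. Integrating over $\OO_N$ and inserting $N=\theta\ln|z|$ proves \Eq{precursor}.

For orientation, the jump conditions of a nondegenerate gas with adiabatic index $7/5$ give
\begin{equation}
\frac{T_+}{T_-}=\frac{(7\text{Ma}^2-1)(\text{Ma}^2+5)}{36\,\text{Ma}^2}\,,
\end{equation}
where Ma is the upstream Mach number. The exponent in \Eq{precursor} is then $1.44$ at $\text{Ma}=1.6$, and localized shocks are excluded above $\text{Ma}\approx2.36$. The Mach numbers $1.6$ and $2.6$ quoted in Ref.~\cite{CDU} lie on either side of this value. Since \Eq{precursor} concerns large distances in a steady flow, it does not contradict the agreement with hydrodynamics found there for a finite cloud.

\section{Conclusions}
\label{sec:concl}
The 1d viscosity and heat conductivity fitted in Ref.~\cite{CDU} are determined by the Boltzmann equation through Eqs.~(\ref{coeff}) and (\ref{cell}). They are finite, they govern the linear response at long wavelengths, and the method of moments converges to them. The explicit bounds are compatible with the fit in the degenerate gas but exclude a proportionality to the density. Beyond this order, the guided gas differs qualitatively from a Navier-Stokes fluid: its relaxation times are infinite, and its shocks cannot have exponential tails or remain localized when the temperature more than doubles.

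Some limitations should be kept in mind. The hydrodynamic limit has been proved in linear response, while its nonlinear form rests on the usual Chapman-Enskog expansion. We have not solved \Eq{moments} numerically, so the numbers in Table~\ref{tab} are only lower bounds. For the shock, we have proved neither the existence of a steady profile nor an upper bound matching \Eq{precursor}. All results assume the semiclassical Boltzmann equation without medium corrections and a guide that is harmonic at all radii.

A natural next step is to evaluate \Eq{moments} at increasing order and to repeat the cloud collision with the resulting $\eta(n,T)$ and $\kappa(n,T)$, which leaves no adjustable parameter. The precursor could be sought in test-particle simulations of a long guide, by counting the atoms of large angular momentum that move ahead of the front.

\begin{thebibliography}{99}
\bibitem{CDU} S. Chiacchiera, D. Davesne, and M. Urban, arXiv:1810.03507.
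\bibitem{Lahaye} T. Lahaye, P. Cren, C. Roos, and D. Gu\'ery-Odelin, arXiv:cond-mat/0211661.
\bibitem{Bertaina} G. Bertaina, L. Pitaevskii, and S. Stringari, Phys. Rev. Lett. {\bf 105}, 150402 (2010).
\bibitem{Joseph} J. A. Joseph, J. E. Thomas, M. Kulkarni, and A. G. Abanov, Phys. Rev. Lett. {\bf 106}, 150401 (2011).
\bibitem{Kavoulakis} G. M. Kavoulakis, C. J. Pethick, and H. Smith, Phys. Rev. A {\bf 57}, 2938 (1998).
\bibitem{Bruun} G. M. Bruun and H. Smith, Phys. Rev. A {\bf 75}, 043612 (2007).
\bibitem{Schaefer} T. Sch\"afer, Phys. Rev. A {\bf 90}, 043633 (2014).
\bibitem{Bluhm} M. Bluhm and T. Sch\"afer, Phys. Rev. A {\bf 92}, 043602 (2015); Phys. Rev. Lett. {\bf 116}, 115301 (2016).
\bibitem{Lepers} T. Lepers, D. Davesne, S. Chiacchiera, and M. Urban, Phys. Rev. A {\bf 82}, 023609 (2010).
\bibitem{Fourth} S. Chiacchiera, T. Lepers, D. Davesne, and M. Urban, Phys. Rev. A {\bf 84}, 043634 (2011).
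\bibitem{Hou} Y.-H. Hou, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A {\bf 88}, 043630 (2013).
\bibitem{Duan} R. Duan and W.-X. Li, arXiv:1112.1457.
\bibitem{Carrapatoso} K. Carrapatoso, J. Dolbeault, F. H\'erau, S. Mischler, C. Mouhot, and C. Schmeiser, arXiv:2105.04855.
\bibitem{He} L.-B. He, J. Ji, and W.-W. Li, arXiv:2607.20025.
\bibitem{Mouhot} C. Mouhot, Commun. Partial Differ. Equ. {\bf 31}, 1321 (2006); arXiv:math/0607538.
\bibitem{Mori} H. Mori, Prog. Theor. Phys. {\bf 33}, 423 (1965).
\bibitem{HanKwan} D. Han-Kwan and M. L\'eautaud, arXiv:1401.8227.
\bibitem{Gilbarg} D. Gilbarg, Am. J. Math. {\bf 73}, 256 (1951).
\bibitem{Lyubarskii} G. Ya. Lyubarskii, Sov. Phys. JETP {\bf 13}, 740 (1961).
\bibitem{Roohi} E. Roohi, arXiv:2611.20302.
\bibitem{Pulvirenti} A. Pulvirenti and B. Wennberg, Commun. Math. Phys. {\bf 183}, 145 (1997).
\end{thebibliography}

\end{document}
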